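\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroProposition}[IntroTheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\HH}{\widehat{\mathcal{H}}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\UC}{\mathcal{U}_\C}
\newcommand{\SCC}{\mathscr{S}}
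\newcommand{\Wta}{W_{(\tau)}}
\newcommand{\Pta}{\Phi_{(\tau)}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title{Kato's irreducibility criterion for Kac-Moody groups:\\ a counterexample and a corrected criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato's criterion decides when a principal series representation of the Iwahori-Hecke algebra of a reductive $p$-adic group is irreducible. In 2021, H\'ebert stated that it holds unchanged for all Kac-Moody groups over local fields. We show that this statement is false: it fails for the trivial character of affine $\mathrm{SL}_3$. We then give a short proof of the correct criterion. It has one more condition, on the reflection subgroup attached to the character, and this condition is automatic when the subgroup is finite.
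\end{abstract}

\section{Introduction}

\subsection{The reductive case}

Consider a split reductive group over a non-Archimedean local field whose residue field has $q$ elements. Write $Y$ for its cocharacter lattice, $\Phi$ for its root system and $W$ for its Weyl group. Its Iwahori-Hecke algebra $\HC=\bigoplus_{w\in W}T_w\C[Y]$ contains the group algebra $\C[Y]$. Inducing a character $\tau:Y\to\C^*$ to $\HC$ gives the principal series representation $I_\tau=\bigoplus_{w\in W}\C T_w\vb_\tau$.

Two subgroups of $W$ are attached to $\tau$: its stabilizer $W_\tau$, and the group $\Wta\subset W_\tau$ generated by the reflections $r_\alpha$ with $\tau(\alpha^\vee)=1$. After Matsumoto \cite{Mat} had treated the case $W_\tau=\{1\}$, Kato obtained the following result.

\begin{IntroTheorem}[{\cite[Theorem 2.4]{Kato}}]\label{thmKato}
The module $I_\tau$ is irreducible exactly when
\begin{enumerate}
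\item[(1)] $\tau(\alpha^\vee)\neq q$ for every $\alpha\in\Phi$, and
\item[(2)] $W_\tau=\Wta$.
\end{enumerate}
\end{IntroTheorem}

\subsection{The Kac-Moody case}

Iwahori-Hecke algebras of Kac-Moody groups were constructed by Braverman, Kazhdan and Patnaik \cite{BKP} in affine type, and by Bardy-Panse, Gaussent and Rousseau \cite{BGR} in general. The definitions above still make sense, with $\Phi$ the set of real roots. H\'ebert introduced the modules $I_\tau$ in this setting. In \cite{HebPS} he proved that (1) and (2) are necessary for irreducibility, and that they suffice for Kac-Moody matrices of size $2$. He studied the submodules of $I_\tau$ in \cite{HebDec}. The main result of \cite{HebKato} asserts that Theorem~\ref{thmKato} holds for every Kac-Moody group.\footnote{In \cite[Corollary 4.8]{HebKato} the second condition is printed as $\Wta=\{1\}$. The introduction and the proof there show that $W_\tau=\Wta$ is meant.}

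That assertion cannot be proved in full, because it is false. The trivial character $\one$ always satisfies (1) and (2), but a direct computation gives the following.

\begin{IntroProposition}[see subsection~\ref{subExample}]\label{propCounter}
Take the $3\times3$ Kac-Moody matrix whose off-diagonal entries all equal $-a$, where $a\geq1$. (For $a=1$ this is affine $\mathrm{SL}_3$.) Then
\[x=(T_1T_2+T_2T_3+T_3T_1-T_2T_1-T_3T_2-T_1T_3)\vb_\one\]
is fixed by $Y$ and generates a nonzero proper submodule of $I_\one$.
\end{IntroProposition}

This contradicts Theorem 4.6 and Corollaries 4.7 and 4.8 of \cite{HebKato}. We locate the gap in Remark~\ref{remGap}. Our main result determines exactly when the assertion is true. Let $\SCC_\tau$ be the canonical set of Coxeter generators of $\Wta$, and let $\alpha_s$ be the positive root of $s\in\SCC_\tau$.

\begin{IntroTheorem}[see Theorem~\ref{thmCriterion}]\label{thmMain}
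For a split Kac-Moody group, $I_\tau$ is irreducible if and only if $\tau$ satisfies (1), (2) and
\begin{enumerate}
\item[$(*)$] the roots $\alpha_s$, $s\in\SCC_\tau$, are linearly independent, and each irreducible component of $(\Wta,\SCC_\tau)$ is finite or infinite dihedral.
\end{enumerate}
\end{IntroTheorem}

Condition $(*)$ holds if $\Wta$ is finite or if the Kac-Moody matrix has size $2$, so we recover the theorems of \cite{Kato} and \cite{HebPS} quoted above. Theorem~\ref{thmKato} is valid for all $\tau$ precisely when every indecomposable block of the matrix is of finite type or of size $2$ (Corollary~\ref{corMatrices}). Under (1) and $(*)$ we also obtain the descriptions of the $\tau$-weight space and of $\End(I_\tau)$ stated in \cite{HebKato} (Corollary~\ref{corEnd} and Remark~\ref{remOrder}).

\paragraph{Basic ideas of the proof}
Assume (1) and complete $\C[Y]$ along the orbit $W\tau$. The completed Hecke algebra contains the group $W$ itself, and hence the divided difference operators of all reflections. A comparison of leading terms then shows that the generalized $\tau$-weight space of $I_\tau$ is a sum of $[W_\tau:\Wta]$ copies of one graded module $M$ over the nil-Hecke algebra of $\Wta$. This replaces the analysis of poles of intertwining operators and the construction of an auxiliary Hecke algebra in \cite{HebPS,HebDec,HebKato}. We use no result from these three papers.

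It remains to decide when the weight vectors of $M$ form a line. Under $(*)$ they do, by the positivity of the Chevalley formula. Conversely, if they do, then $M$ embeds in the graded dual of a polynomial ring. This bounds the growth of $\Wta$ and leads to $(*)$.

The tools are known. The completion, and the realization of $\HC$ in a twisted group algebra, go back to Lusztig \cite{Lus}; see also \cite{GKV}. In type $A$, the passage from a completed Hecke algebra to nil-Hecke algebras is part of the isomorphisms of Brundan-Kleshchev \cite{BK} and Rouquier \cite{Rou}. The nil-Hecke algebra of a Kac-Moody group is due to Kostant and Kumar \cite{KK}. The reduction of irreducibility to the dimension of the $\tau$-weight space appears in \cite[Theorem 4.8]{HebPS}. Lemmas~\ref{lemChevalley} and~\ref{lemSufficient} adapt the argument given for finite $\Wta$ in \cite[Section 4]{HebKato}, which is not affected by the gap. Finally, for $\tau=\one$ the module $M$ is the homology of the flag variety, and our question is whether its cohomology is generated in degree $2$. Topologists know that this usually fails; see for instance \cite{ZJZ}.

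\paragraph{Frameworks}
We work with the same unequal parameters as \cite{HebKato}, so almost-split groups are covered. Condition (1) and the definition of $\Wta$ then take the forms given in section~\ref{secIH}.

\paragraph{Organization of the paper}
Section~\ref{secIH} fixes the notation and shows that (1) is necessary. Section~\ref{secWeight} computes the $\tau$-weight space in terms of $M$. It ends with the counterexample, which uses only the defining relations of $\HC$. Section~\ref{secKato} proves the criterion.

\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Root generating systems}

Let $A=(a_{i,j})_{i,j\in I}$ be a Kac-Moody (generalized Cartan) matrix, with $I$ finite. Fix a lattice $Y$ of finite rank and linearly independent families $(\alpha_i^\vee)$ in $Y$ and $(\alpha_i)$ in $\Hom(Y,\Z)$ such that $\alpha_j(\alpha_i^\vee)=a_{i,j}$. The reflections $r_i:\lambda\mapsto\lambda-\alpha_i(\lambda)\alpha_i^\vee$ form a set $\SCC$ of Coxeter generators of the Weyl group $W\subset\mathrm{GL}(Y)$, with length function $\ell$.

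Let $\Phi=\Phi_+\sqcup-\Phi_+$ be the set of real roots. A root $\alpha=w\alpha_i$ has coroot $\alpha^\vee=w\alpha_i^\vee$ and reflection $r_\alpha=wr_iw^{-1}$. The positive root of a reflection $r$ is denoted by $\alpha_r$. Put $\Inv(w)=\{\alpha\in\Phi_+\mid w^{-1}\alpha\notin\Phi_+\}$. For a reduced expression $w=s_1\cdots s_k$, this set has $k$ elements, and (see \cite[1.3]{Kum})
\begin{equation}\label{eqInv}
\Inv(w)=\{s_1\cdots s_{i-1}\alpha_{s_i}\mid 1\le i\le k\}=\{\alpha\in\Phi_+\mid\ell(r_\alpha w)<\ell(w)\}.
\end{equation}

\subsection{The Bernstein-Lusztig presentation}

For $s\in\SCC$, fix $\sigma_s,\sigma'_s\in\C$ of modulus greater than $1$, depending only on the conjugacy class of $s$, with $\sigma_s=\sigma_s'$ unless $\alpha_s(Y)=2\Z$. The split case is $\sigma_s=\sigma_s'=\sqrt q$.

Let $\C[Y]=\bigoplus_{\lambda\in Y}\C Z^\lambda$, with fraction field $\C(Y)$ and action ${}^wZ^\lambda=Z^{w\lambda}$. Let $\HC_W=\bigoplus_{w\in W}\C T_w$ be the Hecke algebra of $W$ with $(T_s-\sigma_s^2)(T_s+1)=0$. The \textbf{Bernstein-Lusztig-Hecke algebra} \cite[Theorem 6.2]{BGR} is $\HC=\bigoplus_wT_w\C[Y]=\bigoplus_w\C[Y]T_w$. It contains $\HC_W$ and $\C[Y]$ as subalgebras, and for $\theta\in\C[Y]$ and $s\in\SCC$,
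\begin{equation}\label{eqBL}
\theta T_s=T_s\,{}^s\theta+Q_s(\theta-{}^s\theta),\qquad Q_s=\frac{\sigma_s^2-1+\sigma_s(\sigma_s'-\sigma_s'^{-1})z}{1-z^2},\quad z=Z^{-\alpha_s^\vee}.
\end{equation}
By induction on $\ell(w)$,
\begin{equation}\label{eqTriangular}
\theta T_w\in T_w\,{}^{w^{-1}}\theta+\sum_{\ell(y)<\ell(w)}T_y\C[Y].
\end{equation}

Write
\[\zeta_s=\sigma_s^2-Q_s=\frac{(1-\sigma_s\sigma_s'z)(1+\sigma_s\sigma_s'^{-1}z)}{1-z^2}=\frac{n_s}{d_s},\qquad
d_s=\begin{cases}1-z&\text{if }\sigma_s'=\sigma_s,\\1+z&\text{if }\sigma_s'=-\sigma_s,\\1-z^2&\text{otherwise.}\end{cases}\]
Then $n_s$ is a polynomial in $z$ with no zero at $z=\pm1$. For $\alpha=w\alpha_s$, let $\zeta_\alpha,n_\alpha,d_\alpha$ be the images of $\zeta_s,n_s,d_s$ under $w$. They depend only on $\alpha$. We have $Z^\lambda-Z^{r_\alpha\lambda}=Z^\lambda(1-Z^{-\alpha(\lambda)\alpha^\vee})$, and $\alpha(\lambda)$ is even if $\sigma_s\ne\sigma_s'$. Therefore
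\begin{equation}\label{eqDivisible}
\theta-{}^{r_\alpha}\theta\in d_\alpha\C[Y]\qquad(\theta\in\C[Y]).
\end{equation}

Inducing the character $T_s\mapsto\sigma_s^2$ of $\HC_W$ gives an action of $\HC$ on $\C[Y]$. By \eqref{eqBL}, $T_s$ acts as $Q_s+\zeta_ss$. An element of the twisted group algebra $\C(Y)\rtimes W$ is determined by its action on $\C[Y]$, by Dedekind's lemma on the independence of automorphisms. So we get an algebra morphism $\HC\to\C(Y)\rtimes W$ under which, by \eqref{eqInv},
\begin{equation}\label{eqT}
T_s=\sigma_s^2-\zeta_s(1-s),\qquad T_w\in\Big(\prod_{\alpha\in\Inv(w)}\zeta_\alpha\Big)w+\sum_{\ell(y)<\ell(w)}\C(Y)y.
\end{equation}
The second formula shows that this morphism is injective. We treat it as an inclusion.

\subsection{Principal series representations}\label{subPS}

We view each $\tau\in T_\C=\Hom(Y,\C^*)$ as a character of $\C[Y]$. The induced module is $I_\tau=\HC\otimes_{\C[Y]}\C=\bigoplus_w\C T_w\vb_\tau$. For $\chi\in T_\C$, set
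\[I_\tau(\chi)=\{x\in I_\tau\mid\theta x=\chi(\theta)x\text{ for all }\theta\in\C[Y]\}.\]
Evaluation at $\vb_\chi$ identifies $\Hom_\HC(I_\chi,I_\tau)$ with $I_\tau(\chi)$.

By \eqref{eqTriangular}, $\C[Y]$ acts locally finitely and triangularly on $I_\tau$, with diagonal characters $w\tau$. In particular, every nonzero submodule contains a nonzero vector of some $I_\tau(w\tau)$.

The Iwahori-Hecke algebra proper is $\bigoplus_wT_w\C[Y^+]\subset\HC$, where $Y^+$ is the intersection of $Y$ with the Tits cone. It has the same submodules in $I_\tau$ as $\HC$. Indeed, $Y^+$ generates $Y$, and by local finiteness a subspace stable under $Z^\lambda$ is stable under $Z^{-\lambda}$. We therefore work with $\HC$.

The general form of condition (1) is that $\tau$ belongs to
\[\UC=\{\tau\in T_\C\mid\tau(n_\alpha)\neq0\text{ for all }\alpha\in\Phi\}.\]
Its necessity is known \cite{HebPS}; we recall the standard argument.

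\begin{Lemma}\label{lemU}
If $I_\tau$ is irreducible, then $\tau\in\UC$.
\end{Lemma}

\begin{proof}
Let $s\in\SCC$ and $\phi=n_ss=d_sT_s-d_sQ_s\in\HC$. There are morphisms $f:I_\tau\to I_{s\tau}$ and $g:I_{s\tau}\to I_\tau$ with $f(\vb_\tau)=\phi\vb_{s\tau}$ and $g(\vb_{s\tau})=\phi\vb_\tau$. Since $\phi^2=n_{\alpha_s}n_{-\alpha_s}$, both composites equal the scalar $\kappa=\tau(n_{\alpha_s}n_{-\alpha_s})$.

Suppose $\kappa=0$. Then $\tau(\alpha_s^\vee)\neq\pm1$, so $d_s$ vanishes at neither $\tau$ nor $s\tau$, and $f,g\ne0$ by \eqref{eqTriangular}. As $I_\tau$ is irreducible, $f$ is injective and $g$ is surjective. This contradicts $fg=0$. Hence $\kappa\neq0$ and $I_{s\tau}\simeq I_\tau$. By induction, the same holds with any $w\tau$ in place of $\tau$, so $\tau\in\UC$.
\end{proof}

\subsection{Decomposition of $W_\tau$}\label{subWtau}

Let $\Pta=\{\alpha\in\Phi\mid\tau(d_\alpha)=0\}$ and $\Wta=\langle r_\alpha\mid\alpha\in\Pta\rangle$. The stabilizer $W_\tau$ of $\tau$ preserves $\Pta$, and it contains $\Wta$ by \eqref{eqDivisible}. Put
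\[\SCC_\tau=\{r_\alpha\mid\alpha\in\Pta\cap\Phi_+,\ \Inv(r_\alpha)\cap\Pta=\{\alpha\}\}.\]
We use the theorem of Deodhar \cite{Deo} and Dyer \cite[Section 3]{Dyer} on reflection subgroups, in the following form. The pair $(\Wta,\SCC_\tau)$ is a Coxeter system, possibly of infinite rank, whose reflections are the $r_\alpha$ with $\alpha\in\Pta$. Write $\ell_\tau$ and $<_\tau$ for its length and Bruhat order. If $u=s_1\cdots s_k$ is reduced in this system, then $\Inv(u)\cap\Pta$ has $k$ elements, and
\begin{equation}\label{eqInvTau}
\begin{aligned}\Inv(u)\cap\Pta&=\{s_1\cdots s_{i-1}\alpha_{s_i}\mid1\le i\le k\}\\&=\{\alpha\in\Pta\cap\Phi_+\mid\ell_\tau(r_\alpha u)<\ell_\tau(u)\}.\end{aligned}
\end{equation}

For $s\neq t$ in $\SCC_\tau$, the integer $m=\alpha_t(\alpha_s^\vee)$ is at most $0$. Otherwise $t$ would send the positive root $s\alpha_t\in\Pta\setminus\{\alpha_t\}$ to the negative root $-\alpha_t-m\,t\alpha_s$. Hence, if $st$ has finite order $m_{st}$, then $\alpha_s,\alpha_t$ form a basis of a finite root system of rank $2$, and $\alpha_t(\alpha_s^\vee)\alpha_s(\alpha_t^\vee)=4\cos^2(\pi/m_{st})$. In particular $s\alpha_t=\alpha_t$ when $s$ and $t$ commute.

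Let $R_\tau$ be the stabilizer of $\Pta\cap\Phi_+$ in $W_\tau$. By \eqref{eqInv}, an element of minimal length in a coset $\Wta w\subset W_\tau$ lies in $R_\tau$. By \eqref{eqInvTau}, $R_\tau\cap\Wta=\{1\}$. Thus $W_\tau=\Wta\rtimes R_\tau$.

\section{Description of $I_\tau(\tau)$}\label{secWeight}

Throughout this section, $\tau\in\UC$.

\subsection{Completion along the orbit of $\tau$}

Let $V=Y\otimes\C$ and $S=\Sym(V)$. Let $\widehat S=\prod_{n\ge0}\Sym^n(V)$ be the corresponding power series ring, and $L$ its fraction field. Set
\[\OC=\prod_{\chi\in W\tau}\widehat S\ \subset\ \FC=\prod_{\chi\in W\tau}L,\qquad({}^wf)_\chi={}^w(f_{w^{-1}\chi}).\]
Taylor expansion, $Z^\lambda\mapsto(\chi(\lambda)\exp\lambda)_\chi$, maps $\C[Y]$ to $\OC$. It is $W$-equivariant and injective in each component, so it extends to $\C(Y)\subset\FC$. Thus $\HC\subset\FC\rtimes W$. Each $\chi\in W\tau$ extends to the character $f\mapsto f_\chi(0)$ of $\OC$.

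By \eqref{eqT}, the $T_w$ form a basis of the right $\FC$-module $\FC\rtimes W$, triangular with respect to the basis $W$. Put $\HH=\bigoplus_wT_w\OC$.

\begin{Lemma}\label{lemCompletion}
\begin{enumerate}
\item[(a)] $\HH$ is a subalgebra of $\FC\rtimes W$, and \eqref{eqTriangular} holds with $\OC$ in place of $\C[Y]$.
\item[(b)] $\HH$ contains $W$, and it contains $d_\alpha^{-1}(1-r_\alpha)$ for every $\alpha\in\Phi$.
\item[(c)] The action of $\HC$ on $I_\tau$ extends to $\HH$, with the same submodules and the same weight spaces.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $\chi(d_\alpha)\neq0$, then $(d_\alpha)_\chi$ is a unit of $\widehat S$. If $\chi(d_\alpha)=0$, then $(d_\alpha)_\chi$ is a unit times $\alpha^\vee$. In that case $r_\alpha\chi=\chi$ by \eqref{eqDivisible}, so $(f-{}^{r_\alpha}f)_\chi=f_\chi-{}^{r_\alpha}(f_\chi)$ is divisible by $\alpha^\vee$. Hence $f-{}^{r_\alpha}f\in d_\alpha\OC$ for all $f\in\OC$. Since $T_s=Q_s+\zeta_ss$, we get $fT_s-T_s\,{}^sf=Q_s(f-{}^sf)\in\OC$, and (a) follows.

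(b) As $\tau\in\UC$, every $n_s$ is a unit of $\OC$. So $\HH$ contains $d_s^{-1}(1-s)=n_s^{-1}(\sigma_s^2-T_s)$ for $s\in\SCC$. Multiplying by $d_s$ gives $s\in\HH$. Conjugating by $W$ gives the remaining elements.

(c) The module induced from the character $\tau$ of $\OC$ to $\HH$ has basis $(T_w\otimes1)$, so it restricts to $I_\tau$. By (a), a given $x\in I_\tau$ is killed by an ideal $J\subset\OC$ defined by the vanishing of finitely many components to some finite order. Polynomial interpolation gives $\OC=\C[Y]+J$. So any $f\in\OC$ acts on $x$ as some $\theta\in\C[Y]$ does. Shrinking $J$, we can also require $\chi(\theta)=\chi(f)$ for a given $\chi\in W\tau$. Both assertions follow.
\end{proof}

\subsection{Action of the nil-Hecke algebra}

Let $e\in\OC$ be the idempotent of the factor indexed by $\tau$. It commutes with $W_\tau$. We identify $\widehat S$ with $e\OC$, and $L\rtimes W_\tau$ with the algebra $\bigoplus_{w\in W_\tau}e\FC w$, whose unit is $e$. For $s\in\SCC_\tau$, set
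\[\partial_s=\frac1{\alpha_s^\vee}(1-s)\in L\rtimes W_\tau.\]
Since $ed_{\alpha_s}/\alpha_s^\vee\in\widehat S$, Lemma~\ref{lemCompletion}(b) gives $\partial_s\in\HH$. We have $\partial_s^2=0$ and
\begin{equation}\label{eqLeibniz}
f\partial_s=\partial_s\,{}^sf+\frac{f-{}^sf}{\alpha_s^\vee}\qquad(f\in S).
\end{equation}
The $\partial_s$ satisfy the braid relations. This is a classical statement about divided differences for finite root systems of rank $2$ \cite{Dem}. So $\partial_u=\partial_{s_1}\cdots\partial_{s_k}$ does not depend on the reduced expression $u=s_1\cdots s_k$ of $u\in\Wta$, with $\partial_1=e$. The product $\partial_y\partial_u$ equals $\partial_{yu}$ if $\ell_\tau(yu)=\ell_\tau(y)+\ell_\tau(u)$, and is $0$ otherwise. Expanding and using \eqref{eqInvTau},
\begin{equation}\label{eqPartial}
\partial_u\in\pm\Big(\prod_{\alpha\in\Inv(u)\cap\Pta}\frac1{\alpha^\vee}\Big)u+\sum_{y<_\tau u}Ly.
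\end{equation}

The \textbf{nil-Hecke algebra} is $\NC=\bigoplus_{u\in\Wta}\partial_uS$. It acts on $eI_\tau$. Define
\[M=\NC/\NC V=\bigoplus_{u\in\Wta}\C\xi_u,\qquad P=\{x\in M\mid Vx=0\},\]
where $\xi_u$ is the class of $\partial_u$. For $\rho\in R_\tau$, the vector $\rho\vb_\tau$ is defined by Lemma~\ref{lemCompletion} and has weight $\tau$. So it is fixed by $e$ and killed by $V$. This gives a morphism of $\NC$-modules
\[j_\rho:M\to eI_\tau,\qquad j_\rho(\xi_u)=\partial_u\rho\vb_\tau.\]

\begin{Proposition}\label{propWeight}
The vectors $\partial_u\rho\vb_\tau$, for $u\in\Wta$ and $\rho\in R_\tau$, form a basis of $eI_\tau$. Consequently the $j_\rho$ are injective and
\[I_\tau(\tau)=\bigoplus_{\rho\in R_\tau}j_\rho(P).\]
\end{Proposition}

\begin{proof}
As $\rho$ preserves signs in $\Pta$, we have $\Inv(y\rho)\cap\Pta=\Inv(y)\cap\Pta$ for $y\in\Wta$. By \eqref{eqInvTau} and \eqref{eqInv}, a step $y\mapsto r_\alpha y$ down the Bruhat order of $\Wta$ therefore lowers $\ell(y\rho)$. Thus $y<_\tau u$ implies $\ell(y\rho)<\ell(u\rho)$.

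Let $w=u\rho$. The element $e\zeta_\alpha$ is a unit of $\widehat S$ if $\alpha\notin\Pta$, and a unit times $1/\alpha^\vee$ if $\alpha\in\Pta$. Comparing \eqref{eqT} with \eqref{eqPartial}, we find a unit $c$ of $\widehat S$ such that
\[\partial_u\rho-cT_w\ \in\ \HH\cap\sum_{\ell(y)<\ell(w)}\FC y\ =\sum_{\ell(y)<\ell(w)}T_y\OC.\]
By Lemma~\ref{lemCompletion}(a), $\partial_u\rho\vb_\tau$ equals $c(0)T_w\vb_\tau$ plus terms of smaller length. Likewise, for $w\notin W_\tau$, the vector $(1-e)T_w\vb_\tau$ equals $T_w\vb_\tau$ plus terms of smaller length. These two families together form a basis of $I_\tau$. The idempotent $e$ fixes the first and kills the second, so the first is a basis of $eI_\tau$.

Finally, $I_\tau(\tau)=\{x\in eI_\tau\mid Vx=0\}$ by Lemma~\ref{lemCompletion}(c).
\end{proof}

\subsection{Examples where Kato's conditions do not suffice}\label{subExample}

\begin{proof}[Proof of Proposition~\ref{propCounter}]
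Write $T_i=T_{r_i}$, $\vb=\vb_\one$ and $c=q-1$. Here $Q_{r_i}=c/(1-Z^{-\alpha_i^\vee})$, so \eqref{eqBL} gives
\[Z^\mu T_j\vb=\big(T_j+c\,\alpha_j(\mu)\big)\vb\qquad(\mu\in Y).\]
Let $\lambda\in Y$ be dominant and put $m_i=\alpha_i(\lambda)\geq0$. Then $Z^\lambda T_i=T_iZ^{r_i\lambda}+c\sum_{k=0}^{m_i-1}Z^{\lambda-k\alpha_i^\vee}$. For $i\neq j$ we obtain
\begin{align*}
(Z^\lambda-1)T_iT_j\vb&=c(m_j+am_i)T_i\vb+c\sum_{k=0}^{m_i-1}\big(T_j+c(m_j+ak)\big)\vb\\
&=\Big[cm_jT_i+cm_iT_j+c^2m_im_j\Big]\vb+a\Big[cm_iT_i+c^2\binom{m_i}2\Big]\vb.
\end{align*}
The first bracket is symmetric in $i$ and $j$, and the second depends only on $i$. Both cancel in the alternating sum defining $x$, so $Z^\lambda x=x$. Dominant elements generate the group $Y$, hence $x\in I_\one(\one)$.

The six elements $r_ir_j$ are distinct, so $x\neq0$. The submodule generated by $x$ is $\HC x=\HC_Wx$. The character $T_w\mapsto q^{\ell(w)}$ of $\HC_W$ kills commutators. So the linear form $T_w\vb\mapsto q^{\ell(w)}$ vanishes on $\HC_Wx$, and it does not vanish on $\vb$.
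\end{proof}

\begin{Remark}\label{remGap}
The proof of \cite[Theorem 4.6]{HebKato} attaches two integers to a vector: its length, and its number of terms of maximal length. The induction hypothesis is assumed for all vectors for which \emph{either} integer is smaller. One case of the argument lowers the length without controlling the number of terms. The other lowers the number of terms and raises the length. The induction is therefore not well founded.
\end{Remark}

\section{The irreducibility criterion}\label{secKato}

Until Theorem~\ref{thmCriterion} we keep $\tau\in\UC$. We grade $M$ by $\deg\xi_u=\ell_\tau(u)$ and determine when $P=\C\xi_1$. Fix $\lambda_0\in Y$ with $\alpha_i(\lambda_0)>0$ for all $i\in I$.

\begin{Lemma}[Chevalley formula]\label{lemChevalley}
Let $u=s_1\cdots s_k$ be a reduced expression in $\Wta$, and put $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$. For $x\in P$ and $\lambda\in V$,
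\begin{equation}\label{eqChevalley}
\lambda\partial_ux=\sum_{i=1}^k\beta_i(\lambda)\,\partial_{s_1}\cdots\partial_{s_{i-1}}\partial_{s_{i+1}}\cdots\partial_{s_k}x.
\end{equation}
In particular, $V$ lowers degrees in $M$ by one, $\lambda_0^{k+1}\partial_ux=0$, and $\lambda_0^k\xi_u\in\R_{>0}\,\xi_1$.
\end{Lemma}

\begin{proof}
Move $\lambda$ to the right using $\lambda\partial_s=\partial_s\,s(\lambda)+\alpha_s(\lambda)$. This gives \eqref{eqChevalley}. Each product of $k-1$ operators in the sum is either $0$ or some $\partial_y$ with $\ell_\tau(y)=k-1$, and it is nonzero for $i=k$. Moreover $\beta_i(\lambda_0)>0$ by \eqref{eqInvTau}. The last two assertions follow by induction on $k$.
\end{proof}

\begin{Lemma}\label{lemSufficient}
If $(*)$ holds, then $P=\C\xi_1$.
\end{Lemma}

\begin{proof}
Linear independence makes $\SCC_\tau$ finite. Let $\Wta=W_1\times\dots\times W_p$ be the decomposition into irreducible components, and give $\xi_u$ the multidegree $(\ell_\tau(u_1),\dots,\ell_\tau(u_p))$. Let $V_j\subset V$ be the common kernel of the $\alpha_s$ with $s\in\SCC_\tau\setminus W_j$. By linear independence, $V=\sum_jV_j$ (we may assume $p\ge1$). In \eqref{eqChevalley}, $\beta_i$ is a combination of the simple roots of the component of $s_i$. So $V_j$ lowers the $j$-th degree by one and preserves the others. Hence $P$ is spanned by multihomogeneous vectors.

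Let $x=\sum c_u\xi_u\in P$ be multihomogeneous, with $c_w\neq0$. For each $j$ we choose $y_j\in W_j$ as follows.
\begin{itemize}
\item If $W_j$ is finite, $y_jw_j$ is its longest element.
\item If $W_j$ is infinite dihedral, $y_j$ is a Coxeter generator with $\ell_\tau(y_jw_j)>\ell_\tau(w_j)$.
\end{itemize}
In both cases, $w_j$ is the only $u_j\in W_j$ of length $\ell_\tau(w_j)$ such that $\ell_\tau(y_ju_j)=\ell_\tau(y_j)+\ell_\tau(u_j)$. So $\partial_yx=c_w\xi_{yw}$, where $y=y_1\cdots y_p$. By Lemma~\ref{lemChevalley}, $\lambda_0^{\ell_\tau(y)+1}$ kills the left side, while $\lambda_0^{\ell_\tau(y)+\ell_\tau(w)}$ does not kill the right side. Therefore $w=1$.
\end{proof}

For the converse only, we need two facts about an irreducible Coxeter system $(W',\SCC')$ of finite rank $r$. Let $a_n$ be its number of elements of length $n$.
\begin{enumerate}
\item[(F1)] If $W'$ is neither finite nor affine, then $\limsup a_n^{1/n}>1$ (\cite{dlH}; see also \cite[Theorem B]{Ter}).
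\item[(F2)] If $W'$ is affine, its geometric representation $E$ contains a fixed vector $\delta\ne0$ such that $W'$ acts on $E/\R\delta$ through a finite group $\Gamma$, with kernel $\Z^{r-1}$. If $r=2$, then $W'$ is infinite dihedral. If $r\geq3$, the Coxeter graph is a tree with finite labels or a cycle with all labels $3$ \cite[V.4.9 and VI.4.3]{Bou}.
\end{enumerate}

\begin{Lemma}\label{lemNecessary}
If $P=\C\xi_1$, then $(*)$ holds.
\end{Lemma}

\begin{proof}
For $s\in\SCC_\tau$ we have $\lambda\xi_s=\alpha_s(\lambda)\xi_1$. A relation $\sum c_s\alpha_s=0$ thus gives $\sum c_s\xi_s\in P$. So the $\alpha_s$ are linearly independent, and $\SCC_\tau$ is finite.

Let $(W',\SCC')$ be an irreducible component, of rank $r$. Let $M'=\bigoplus_{u\in W'}\C\xi_u$, and let $E$ be the real span of the $\alpha_s$, $s\in\SCC'$. By \eqref{eqChevalley}, $V$ preserves $M'$ and acts on it through the $r$-dimensional quotient $V'=\Hom_\R(E,\C)$. Let $B_n$ be the image of $\Sym^n(V')$ in $\End_\C(M')$.

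No nonzero vector of positive degree is killed by $V$. By induction, no nonzero vector of the degree $n$ part $M'_n$ is killed by $B_n$. So $M'_n$ embeds in $\Hom(B_n,\C\xi_1)$, and
\begin{equation}\label{eqGrowth}
a_n\leq\dim B_n\leq\binom{n+r-1}{r-1}.
\end{equation}
By (F1), $W'$ is finite or affine.

Suppose that $W'$ is affine with $r\geq3$. Given the shape of its graph, we can multiply the $\alpha_s$ by positive numbers, and the $\alpha_s^\vee$ by their inverses, so that the matrix $(\alpha_t(\alpha_s^\vee))$ becomes symmetric. By subsection~\ref{subWtau}, its entries are then $-2\cos(\pi/m_{st})$. So $E$ is the geometric representation, and $W'$ acts on the hyperplane $U=\{\lambda\in V'\mid\delta(\lambda)=0\}$ through the finite group $\Gamma$ of (F2).

For $s\in\SCC'$, the image of $\alpha_s^\vee$ in $V'$ is nonzero, so \eqref{eqLeibniz} holds on $M'$ for $f\in\Sym(V')$. A homogeneous $W'$-invariant $f$ of positive degree thus commutes with these $\partial_s$. It kills $\xi_1$, so it kills $M'$. For $\lambda\in U$, the non-leading coefficients of $\prod_{\gamma\in\Gamma}(X-\gamma\lambda)$ are such invariants, and this polynomial vanishes at $X=\lambda$. Hence $\lambda^{|\Gamma|}$ kills $M'$.

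Now complete a basis of $U$ to a basis of $V'$. In each degree, at most $|\Gamma|^{r-1}$ monomials in this basis act nontrivially on $M'$. By \eqref{eqGrowth}, the sequence $(a_n)$ is bounded, so $W'$ has at most linear growth. This is impossible, because $W'$ contains $\Z^2$.
\end{proof}

Proposition~\ref{propWeight} and the last two lemmas give the following theorem.

\begin{Theorem}\label{thmWeight}
Let $\tau\in\UC$. Then $I_\tau(\tau)$ contains $\bigoplus_{\rho\in R_\tau}\C\rho\vb_\tau$, with equality if and only if $(*)$ holds.\qed
\end{Theorem}

\begin{Corollary}\label{corEnd}
If $\tau\in\UC$ satisfies $(*)$, then $\End_\HC(I_\tau)\simeq\C[R_\tau]$.
\end{Corollary}

\begin{proof}
For $\rho\in R_\tau$, define $\psi_\rho(h\vb_\tau)=h\rho^{-1}\vb_\tau$ for $h\in\HH$. Then $\psi_\rho\psi_{\rho'}=\psi_{\rho\rho'}$, and the $\psi_\rho$ form a basis of $\End_\HC(I_\tau)$ by Theorem~\ref{thmWeight}.
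\end{proof}

\begin{Remark}\label{remOrder}
For $x\in M\setminus\{0\}$, let $\deg x$ be the degree of its top component, and let $\ord x$ be the least $k$ with $\Sym^k(V)x=0$. Since $V$ lowers degrees by one, the identity $\ord x=\deg x+1$ holds for all $x$ if and only if $P=\C\xi_1$, that is, if and only if $(*)$ holds.

This is the identity asserted for all $\tau\in\UC$ in \cite[Theorem 4.6]{HebKato}. There, length is measured with the Hecke generators attached to the $s\in\SCC_\tau$. In our notation these are $\sigma_t^2-\zeta_{\alpha_s}(1-s)$, where $t\in\SCC$ is conjugate to $s$. On $eI_\tau$ they act as $\sigma_t^2-c_s\partial_s$, with $c_s$ a unit of $\widehat S$. Applied to $\vb_\tau$, their products therefore span $j_1(M)$ and define the same filtration as the $\partial_s$.
\end{Remark}

\begin{Theorem}\label{thmCriterion}
Let $\tau\in T_\C$. The module $I_\tau$ is irreducible if and only if $\tau\in\UC$, $W_\tau=\Wta$, and $(*)$ holds.
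\end{Theorem}

\begin{proof}
By Lemma~\ref{lemU} we may assume $\tau\in\UC$. By Theorem~\ref{thmWeight}, the other two conditions together are equivalent to $I_\tau(\tau)=\C\vb_\tau$.

If $I_\tau$ is irreducible, then $\End_\HC(I_\tau)=\C$ by Schur's lemma, which holds for simple modules of countable dimension over $\C$. Hence $I_\tau(\tau)=\C\vb_\tau$.

Conversely, assume $I_\tau(\tau)=\C\vb_\tau$. A nonzero submodule contains a vector $x\neq0$ of some weight $w\tau$. By Lemma~\ref{lemCompletion} it also contains $w^{-1}x$, which is nonzero and has weight $\tau$. So it contains $\vb_\tau$ and equals $I_\tau$.
\end{proof}

Condition $(*)$ holds whenever $\Wta$ is finite. Indeed, the $\alpha_s$ then have pairwise nonpositive products for a $\Wta$-invariant scalar product, and they are all positive on $\lambda_0$, so they are linearly independent.

\begin{Corollary}\label{corMatrices}
In the split case, the equivalence in Theorem~\ref{thmKato} holds for every $\tau\in T_\C$ if and only if each indecomposable block of $A$ is of finite type or of size $2$.
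\end{Corollary}

\begin{proof}
The character $\one$ satisfies (1) and (2), and $\SCC_\one=\SCC$. For this character, $(*)$ is the stated condition on $A$. So that condition is necessary.

Conversely, assume it, and let $\tau\in T_\C$. Every real root belongs to one block, so $(*)$ can be checked block by block. Finite Weyl groups were treated above. A reflection subgroup of an infinite dihedral group has at most two canonical generators, and two distinct positive real roots are linearly independent. So $(*)$ holds, and Theorem~\ref{thmCriterion} applies.
\end{proof}

\begin{Remark}
The linear independence in $(*)$ does not follow from the condition on components. Take split affine $\mathrm{SL}_4$, with $\delta=\alpha_0+\alpha_1+\alpha_2+\alpha_3$. Choose $\tau$ with $\tau(\alpha_1^\vee)=\tau(\alpha_3^\vee)=1$ and $\tau(\alpha_2^\vee)=\tau(\alpha_0^\vee)^{-1}\notin\{1,q,q^{-1}\}$. Then $\tau\in\UC$ and $\Pta=\{\pm\alpha_1,\pm\alpha_3\}+\Z\delta$, so $\Wta$ is a product of two infinite dihedral groups. Its simple roots $\alpha_1,\ \delta-\alpha_1,\ \alpha_3,\ \delta-\alpha_3$ are linearly dependent.
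\end{Remark}

\begin{thebibliography}{99}

\bibitem{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, Iwahori-Hecke algebras for Kac-Moody groups over local fields, \emph{Pacific J. Math.} 285 (2016), 1--61.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{BKP} A. Braverman, D. Kazhdan and M. Patnaik, Iwahori-Hecke algebras for $p$-adic loop groups, \emph{Invent. Math.} 204 (2016), 347--442.

\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras, \emph{Invent. Math.} 178 (2009), 451--484.

\bibitem{Dem} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, \emph{Invent. Math.} 21 (1973), 287--301.

\bibitem{Deo} V. Deodhar, A note on subgroups generated by reflections in Coxeter groups, \emph{Arch. Math.} 53 (1989), 543--546.

\bibitem{Dyer} M. Dyer, Reflection subgroups of Coxeter systems, \emph{J. Algebra} 135 (1990), 57--73.

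\bibitem{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, \emph{Adv. Math.} 128 (1997), 1--19.

\bibitem{dlH} P. de la Harpe, Groupes de Coxeter infinis non affines, \emph{Exposition. Math.} 5 (1987), 91--96.

\bibitem{HebPS} A. H\'ebert, Principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields, \emph{Ann. Inst. Fourier} 72 (2022), 187--259.

\bibitem{HebDec} A. H\'ebert, Decompositions of principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields, arXiv:2003.00765.

\bibitem{HebKato} A. H\'ebert, Kato's irreducibility criterion for Kac-Moody groups over local fields, arXiv:2104.03250 (April 2021).

\bibitem{Kato} S. Kato, Irreducibility of principal series representations for Hecke algebras of affine type, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1982), 929--943.

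\bibitem{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$, \emph{Adv. Math.} 62 (1986), 187--237.

\bibitem{Kum} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{Lus} G. Lusztig, Affine Hecke algebras and their graded version, \emph{J. Amer. Math. Soc.} 2 (1989), 599--635.

\bibitem{Mat} H. Matsumoto, \emph{Analyse harmonique dans les syst\`emes de Tits bornologiques de type affine}, Lecture Notes in Math. 590, Springer, 1977.

\bibitem{Rou} R. Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem{Ter} T. Terragni, On the growth of a Coxeter group, \emph{Groups Geom. Dyn.} 10 (2016), 601--618.

\bibitem{ZJZ} X. Zhao, C. Jin and J. Zhang, Poincar\'e series and rational cohomology rings of Kac-Moody groups and their flag manifolds, arXiv:1301.2647.

\end{thebibliography}

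\end{document}
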